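\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[A Kraft inequality for Brunnian elements]{A Kraft inequality for Brunnian elements of free products and optimal picture hanging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-trivial element of a free product is Brunnian if it dies whenever one factor is killed. We determine how many syllables such an element must draw from each factor. For arbitrary non-trivial factors, a Brunnian element with at most $m_i$ syllables from the $i$th factor exists if and only if $\sum_i 2^{-\lfloor\log_2 m_i\rfloor}\leq 1$, which is Kraft's inequality for binary prefix codes. It follows that iterated commutators are optimal for every weighting of the factors. This extends a theorem of Gartside and Greenwood on unweighted length in free groups. As applications, we find the exact length of the shortest common multiple of powers of free generators, and of the shortest solution of every picture-hanging puzzle given by disjoint sets of nails.
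\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper finds the exact cost of making an element of a free product depend on all of its factors, and applies the answer to several shortest word problems. We first describe where the question comes from and what was known.

\subsection*{Background and motivation}

A link is Brunnian if it is non-trivial and all of its proper sublinks are trivial \cite{Bru}. The standard examples, studied by Milnor \cite{Mil}, consist of an $n$-component unlink and one further loop. The loop represents a non-trivial word in the free group on $x_1,\dots,x_n$ which becomes trivial when any one generator is deleted. The same words solve a well-known puzzle: hang a picture on $n$ nails so that it falls when any nail is removed. Demaine, Demaine, Minsky, Mitchell, Rivest and P\u{a}tra\c{s}cu \cite{DDM} showed that every monotone rule for falling is realized by some word, and raised the problem of finding the shortest word for a given rule.

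The basic construction is the commutator. If $u$ and $v$ involve disjoint sets of generators, then $[u,v]$ dies exactly when $u$ or $v$ does. Nesting commutators along a binary tree gives a Brunnian word in which a generator at depth $d$ occurs $2^d$ times, and a balanced tree gives length about $n^2$. The same device produces common multiples in free groups and laws for finite groups \cite{BRM,KT}. It is not obvious that it is efficient. In the lower central series, for instance, balanced commutators are far from shortest \cite{ET}.

The closest earlier work is that of Gartside and Greenwood \cite{GG}, who determined the least length of a Brunnian word in a free group of rank $n$ and found that balanced commutators attain it. Their theorem charges every letter equally. In applications the factors have different costs, since a factor may stand for a set of nails, a power of a generator or a whole link group. One then needs to know which vectors of multiplicities occur, and not just their least sum. One also needs to count syllables rather than letters, and to allow factors which are not infinite cyclic.

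\subsection*{Main results}

We answer this question for all free products. Let $G=G_1*\cdots*G_n$, and write $m_i(w)$ for the number of syllables from $G_i$ in the reduced form of $w\in G$. Call $w$ \emph{Brunnian} if $w\neq1$ and $w$ lies in the normal closure of each $G_i$. After collecting standard facts in Section \ref{sec:prelim}, we prove the following in Section \ref{sec:kraft}.

\begin{thm}[Theorem \ref{thm:kraft}]\label{thm:A}
Let $G_1,\dots,G_n$ be non-trivial groups and $m_1,\dots,m_n$ positive integers. There is a Brunnian element $w\in G_1*\cdots*G_n$ with $m_i(w)\leq m_i$ for all $i$ if and only if
\[
\sum_{i=1}^n 2^{-\lfloor \log_2 m_i\rfloor}\leq 1 .
\]
When this holds, $w$ can be taken to be an iterated commutator.
\end{thm}

So every Brunnian element is matched or beaten, in all factors at once, by an iterated commutator. The proof removes the most frequent factor by passing to the kernel of the retraction onto it. This is the rewriting of Magnus's Freiheitssatz \cite[\S IV.5]{LS}, and covers are used for related lower bounds in \cite{MP}. In the kernel, each remaining factor splits into conjugates. Either some factor splits evenly, and we can halve its count, or every factor has a dominant conjugate, and we can trade the removed factor for new cyclic factors which occur less often. Neither move lowers the sum in Theorem \ref{thm:A}. The second move may lengthen the word and increase the number of factors, so the induction is on the largest multiplicity.

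Section \ref{sec:short} treats weighted lengths. For positive reals $a_1,\dots,a_n$, set
\[
H(a_1,\dots,a_n)=\min_T\sum_{i=1}^n a_i2^{d_i(T)},
\]
where $T$ runs over binary trees with leaves $1,\dots,n$ and $d_i(T)$ is the depth of the leaf $i$. This number is computed by a greedy algorithm.

\begin{thm}[Theorems \ref{thm:weighted} and \ref{thm:powers}]\label{thm:B}
For non-trivial factors, the least value of $\sum_i a_im_i(w)$ over Brunnian $w$ is $H(a_1,\dots,a_n)$. For positive integers $g_1,\dots,g_n$, the shortest non-trivial word in $x_1,\dots,x_n$ which lies in the normal closure of each $x_i^{g_i}$ has length $H(g_1,\dots,g_n)$.
\end{thm}

In Section \ref{sec:pictures} we turn to picture hanging, where Theorem \ref{thm:A} solves the shortest word problem exactly for the following family of rules.

\begin{thm}[Theorem \ref{thm:disjoint}]\label{thm:C}
Partition the nails into non-empty sets $S_1,\dots,S_r$, and require the picture to fall exactly when all nails of some $S_j$ are removed. The shortest solution has length $H(|S_1|,\dots,|S_r|)$.
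\end{thm}

We also estimate the optimum for every read-once rule, up to a factor $2$ for each level of conjunctions (Theorem \ref{thm:readonce}).

Finally, Section \ref{sec:compare} compares these results with earlier work. The unweighted letter count in a free group is due to \cite{GG}, and the weaker inequality $\sum_i1/\ell_i\leq1$ for letter counts $\ell_i$ can be deduced from it. To our knowledge, the rounded inequality, the passage to syllables and arbitrary factors, and the exact weighted optima are new. Our proof does not use \cite{GG}. We do not solve the shortest word problem of \cite{DDM} for general rules. In particular, we obtain nothing beyond a quadratic lower bound for the majority rule.

\section{Preliminary material}\label{sec:prelim}

\subsection{Free products}

We refer to \cite[\S IV.1]{LS} for the normal form theorem. Let $G=*_{i\in I}G_i$, where $I$ may be infinite. Each $w\in G$ is uniquely a product of non-trivial elements of the factors, its \emph{syllables}, in which consecutive terms come from different factors. Let $m_i(w)$ be the number of syllables from $G_i$. Reducing an expression only merges and deletes terms. Hence, if $w$ is written in any way as a product of elements of the factors, then $m_i(w)$ is at most the number of terms taken from $G_i$.

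For $J\subset I$, let $G_J=*_{j\in J}G_j$ and let $r_J:G\to G_J\subset G$ be the retraction which is trivial on the other factors. Then $r_Jr_{J'}=r_{J\cap J'}$.

\begin{definition}
A subset $B\subset I$ \emph{kills} $w$ if $r_{I\setminus B}(w)=1$. The element $w$ is \emph{Brunnian} if $w\neq1$ and $\{i\}$ kills $w$ for every $i\in I$.
\end{definition}

If $w$ is Brunnian, then $m_i(w)\geq1$ for all $i$, so $I$ is finite and non-empty.

\begin{lemma}\label{lem:retract}
Let $w\in G$ be non-trivial. There is a finite set $J\subset I$ such that $r_J(w)$ is Brunnian in $G_J$. For any such $J$, we have $1\leq m_j(r_J(w))\leq m_j(w)$ for all $j\in J$, and $J$ meets every subset which kills $w$.
\end{lemma}

\begin{proof}
Take $J$ minimal among the finite sets with $r_J(w)\neq1$. Then $r_J(w)$ is Brunnian. It is obtained from $w$ by deleting syllables, which gives the inequality. If $B$ kills $w$ and is disjoint from $J$, then $r_J(w)=r_Jr_{I\setminus B}(w)=1$, a contradiction.
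\end{proof}

\begin{lemma}\label{lem:kernel}
Let $P$ be a group and $Q=*_{j\in J}G_j$. The kernel of the retraction $P*Q\to P$ is the free product of its subgroups $gG_jg^{-1}$, where $(j,g)\in J\times P$.
\end{lemma}

\begin{proof}
The subgroups $gQg^{-1}$, $g\in P$, generate the normal closure of $Q$, which is the kernel. Let $k\geq1$, let $a_1,\dots,a_k\in Q$ be non-trivial and let $g_1,\dots,g_k\in P$ satisfy $g_s\neq g_{s+1}$. Then
\[
(g_1a_1g_1^{-1})\cdots(g_ka_kg_k^{-1})=g_1a_1(g_1^{-1}g_2)a_2\cdots(g_{k-1}^{-1}g_k)a_kg_k^{-1}
\]
is non-trivial by the normal form theorem. So the kernel is the free product of the groups $gQg^{-1}$, each of which is the free product of the $gG_jg^{-1}$.
\end{proof}

\subsection{Binary trees and commutators}

A \emph{binary tree on $I$} is a finite rooted tree in which every vertex has zero or two children, with its leaves labeled bijectively by $I$. The depths of the leaves satisfy $\sum_i2^{-d_i(T)}=1$. The converse is due to Kraft \cite{Kra}.

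\begin{lemma}\label{lem:code}
Let $I$ be finite and non-empty, and let $d_i\geq0$, $i\in I$, be integers with $\sum_i2^{-d_i}\leq1$. There is a binary tree $T$ on $I$ with $d_i(T)\leq d_i$ for all $i$.
\end{lemma}

\begin{proof}
The case $|I|=1$ is clear. Otherwise, let $d_a\geq d_b\geq1$ be the two largest entries. The sum of $2^{-d_i}$ over $i\neq a,b$ is a multiple of $2^{-d_b}$ and is less than $1-2^{-d_b}$, so it is at most $1-2^{-(d_b-1)}$. Replace $a$ and $b$ by a single index with entry $d_b-1$, apply induction, and attach $a$ and $b$ below the new leaf.
\end{proof}

Write $[u,v]=uvu^{-1}v^{-1}$. Given a binary tree $T$ on $I$ and $u_i\in G_i$, define $[u]_T$ by placing $u_i$ at the leaf $i$ and, at each other vertex, taking the commutator of the two children in some order.

\begin{lemma}\label{lem:comm}
The element $[u]_T$ is a product in which $u_i^{\pm1}$ appears $2^{d_i(T)}$ times. It is non-trivial if and only if every $u_i$ is non-trivial, and in that case it is Brunnian.
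\end{lemma}

\begin{proof}
Each commutator doubles the number of appearances. If $A$ and $B$ are disjoint and $u\in G_A$, $v\in G_B$ are non-trivial, then $[u,v]$ is a reduced word of length four in $G_A*G_B$. The second claim follows by induction. Killing $G_i$ replaces $u_i$ by $1$, which gives the last.
\end{proof}

\section{The Kraft inequality}\label{sec:kraft}

For an integer $m\geq1$, put $\varphi(m)=2^{-\lfloor\log_2m\rfloor}$. The function $\varphi$ is non-increasing and satisfies $1/m\leq\varphi(m)\leq1$, as well as
\begin{equation}\label{eq:halve}
\varphi(m')\geq2\varphi(m)\qquad\text{whenever }1\leq m'\leq m/2 .
\end{equation}

\begin{definition}
The \emph{Kraft sum} of a Brunnian element $w\in *_{i\in I}G_i$ is $\kappa(w)=\sum_{i\in I}\varphi(m_i(w))$. Its \emph{complexity} is the pair $c(w)=(M,e)$, where $M=\max_im_i(w)$ and $e$ is the number of indices $i$ with $m_i(w)=M$. Complexities are ordered lexicographically.
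\end{definition}

We show that a Brunnian element with at least two factors can be replaced by one of smaller complexity and no smaller Kraft sum. The new element lives in a different free product.

\subsection{Removing the most frequent factor}\label{sec:remove}

Until the end of Section \ref{sec:reductions}, fix a Brunnian element $w\in G=*_{i\in I}G_i$ with $|I|\geq2$. Write $m_i=m_i(w)$ and $c(w)=(M,e)$. Choose $y\in I$ with $m_y=M$, and put $I'=I\setminus\{y\}$.

Let $N$ be the kernel of $r_{\{y\}}:G\to G_y$. By Lemma \ref{lem:kernel},
\[
N=\mathop{*}_{(j,g)\in I'\times G_y}G_{j,g},\qquad G_{j,g}=gG_jg^{-1}.
\]
Since any $j\in I'$ kills $w$, we have $w\in N$. Let $m_{j,g}$ be the number of syllables of $w$ from $G_{j,g}$ in this decomposition. Put $B_j=\{j\}\times G_y$, and let $\pi:N\to G_{I'}$ be the homomorphism given by $\pi(gag^{-1})=a$ for $a\in G_j$.

\begin{lemma}\label{lem:cover}
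The element $w\in N$ has the following properties.
\begin{enumerate}
\item For each $j\in I'$, we have $\sum_{g\in G_y}m_{j,g}\leq m_j$.
\item For each $j\in I'$, the set $B_j$ kills $w$.
\item We have $\pi(w)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the reduced form of $w$ in $G$, replace each syllable $a\in G_j$, $j\in I'$, by $gag^{-1}$, where $g$ is the product of the preceding $G_y$-syllables. Then delete the $G_y$-syllables. Since the product of all $G_y$-syllables is $1$, the result is again an expression for $w$. It has $m_j$ terms from the factors indexed by $B_j$, which proves (1).

The map $r_{I\setminus\{j\}}$ is trivial on each $G_{j,g}$ and is the identity on the other factors of $N$. Its restriction to $N$ is therefore the retraction which kills $B_j$, and (2) follows. The restriction of $r_{I'}$ to $N$ is $\pi$, which gives (3).
\end{proof}

Call an index $(j,g)$ \emph{heavy} if $m_{j,g}>m_j/2$. By Lemma \ref{lem:cover}(1), each $B_j$ contains at most one heavy index.

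\subsection{Two reductions}\label{sec:reductions}

\begin{proposition}\label{prop:light}
Suppose that $B_{j_0}$ contains no heavy index for some $j_0\in I'$. Then there is a Brunnian element $w'$ of a free product with $\kappa(w')\geq\kappa(w)$ and $c(w')<c(w)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:retract} to $w\in N$. We get a finite set $J\subset I'\times G_y$ such that $w'=r_J(w)$ is Brunnian. By Lemma \ref{lem:cover}(2), $J$ meets every $B_j$. An index in $J\cap B_j$ has multiplicity at most $m_j$ in $w'$, and at most $m_{j_0}/2$ if $j=j_0$. Keeping one index from each $J\cap B_j$ and using \eqref{eq:halve}, we obtain
\[
\kappa(w')\geq\varphi(m_{j_0})+\sum_{j\in I'}\varphi(m_j)\geq\varphi(m_y)+\sum_{j\in I'}\varphi(m_j)=\kappa(w).
\]
The second inequality holds because $m_{j_0}\leq m_y$.

All multiplicities of $w'$ are at most $M$. By Lemma \ref{lem:cover}(1), the set $B_j$ contains at most one index of multiplicity $M$, and none unless $m_j=M$. There are $e-1$ indices $j\in I'$ with $m_j=M$. Hence $c(w')<c(w)$.
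\end{proof}

\begin{proposition}\label{prop:heavy}
Suppose that every $B_j$, $j\in I'$, contains a heavy index. Then there is a Brunnian element $w'$ of a free product with $\kappa(w')\geq\kappa(w)$ and $c(w')<c(w)$.
\end{proposition}

\begin{proof}
Let $(j,g_j)$ be the heavy index in $B_j$, and let $\Lambda$ be the set of all other indices in $I'\times G_y$. By Lemma \ref{lem:cover}(1),
\begin{equation}\label{eq:minority}
2m_{j,g}<m_j\leq M\qquad\text{for all }(j,g)\in\Lambda .
\end{equation}
Let $C$ be the free group with basis $\{c_{j,g}\}_{(j,g)\in\Lambda}$, and set $c_{j,g_j}=1\in C$. Regard $\widehat G=C*G_{I'}$ as a free product indexed by $\Lambda\sqcup I'$, with factors $\langle c_{j,g}\rangle\simeq\Z$ and $G_j$. Define
\[
\iota:N\to\widehat G,\qquad \iota(gag^{-1})=c_{j,g}\,a\,c_{j,g}^{-1}\quad(a\in G_j,\ g\in G_y).
\]
The pairs $(j,c_{j,g})\in I'\times C$ are distinct. By Lemma \ref{lem:kernel} with $P=C$, the map $\iota$ is injective, so $v=\iota(w)$ is non-trivial. Applying $\iota$ syllable by syllable shows that $v$ has at most $m_j$ syllables from $G_j$, and at most $2m_{j,g}$ syllables from $\langle c_{j,g}\rangle$.

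The composite of $\iota$ with the retraction killing $G_j$ is trivial on the factors indexed by $B_j$. So $\{j\}$ kills $v$, by Lemma \ref{lem:cover}(2). The composite of $\iota$ with the retraction killing $C$ is $\pi$. So $\Lambda$ kills $v$, by Lemma \ref{lem:cover}(3).

Now apply Lemma \ref{lem:retract} to $v$. We get a finite set $J\subset\Lambda\sqcup I'$ such that $w'=r_J(v)$ is Brunnian. This set contains $I'$ and at least one element of $\Lambda$. By \eqref{eq:minority}, every element of $J\cap\Lambda$ has multiplicity less than $M=m_y$ in $w'$. Therefore
\[
\kappa(w')\geq\varphi(m_y)+\sum_{j\in I'}\varphi(m_j)=\kappa(w).
\]
All multiplicities of $w'$ are at most $M$, and only an index $j\in I'$ with $m_j=M$ can have multiplicity $M$. Hence $c(w')<c(w)$.
\end{proof}

\begin{example}
Let $w=[[x,y],z]$ in the free group on $x,y,z$. The multiplicities are $(4,4,2)$. Remove $y$ and write $x_l=y^lxy^{-l}$ and $z_l=y^lzy^{-l}$. Then
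\[
w=x_0x_1^{-1}z_0x_1x_0^{-1}z_0^{-1}.
\]
Neither $x_0$ nor $x_1$ is heavy, so Proposition \ref{prop:light} applies. Killing $x_1$ leaves $[x_0,z_0]$, with multiplicities $(2,2)$. Both Kraft sums equal $1$.
\end{example}

\subsection{The main theorem}

\begin{theorem}\label{thm:kraft}
Every Brunnian element $w$ of a free product satisfies $\kappa(w)\leq1$. Conversely, let $\{G_i\}_{i\in I}$ be a finite non-empty family of non-trivial groups, and let $m_i\geq1$ be integers with $\sum_i\varphi(m_i)\leq1$. Then some iterated commutator $[u]_T$ is Brunnian and satisfies $m_i([u]_T)\leq m_i$ for all $i$.
\end{theorem}

\begin{proof}
Suppose the first statement fails. Among all Brunnian elements of all free products with $\kappa(w)>1$, choose one of least complexity. Since $\varphi\leq1$, it involves at least two factors. One of Propositions \ref{prop:light} and \ref{prop:heavy} applies, and gives a counterexample of smaller complexity. This is a contradiction.

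For the converse, apply Lemma \ref{lem:code} with $d_i=\lfloor\log_2m_i\rfloor$, choose $u_i\in G_i\setminus\{1\}$ and use Lemma \ref{lem:comm}.
\end{proof}

Since $\varphi$ is non-increasing, Theorem \ref{thm:A} follows. We will also use the following form of the result.

\begin{corollary}\label{cor:tree}
For every Brunnian $w\in *_{i\in I}G_i$, there is a binary tree $T$ on $I$ with $2^{d_i(T)}\leq m_i(w)$ for all $i$. Moreover, $\sum_i1/m_i(w)\leq1$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:kraft} with Lemma \ref{lem:code} and the inequality $1/m\leq\varphi(m)$.
\end{proof}

\section{Shortest words}\label{sec:short}

\subsection{Weighted length}

Let $H(a)=H(a_1,\dots,a_n)$ be as in the introduction.

\begin{theorem}\label{thm:weighted}
Let $G_1,\dots,G_n$ be non-trivial groups and $a_1,\dots,a_n>0$. The minimum of $\sum_ia_im_i(w)$ over all Brunnian $w\in G_1*\cdots*G_n$ is $H(a)$.
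\end{theorem}

\begin{proof}
The lower bound is Corollary \ref{cor:tree} and the upper bound is Lemma \ref{lem:comm}.
\end{proof}

The function $H$ is familiar from coding theory, and part (1) below is a known variant of Huffman's algorithm \cite{Par}.

\begin{lemma}\label{lem:H}
The function $H$ has the following properties.
\begin{enumerate}
\item We have $H(a_1)=a_1$. If $a_1\leq\dots\leq a_n$ and $n\geq2$, then $H(a)=H(2(a_1+a_2),a_3,\dots,a_n)$.
\item With $S=\sum_i\sqrt{a_i}$, we have $S^2\leq H(a)\leq2S^2$.
\item If $n=2^k+b$ with $0\leq b<2^k$, then $H(1,\dots,1)=4^k+3b\,2^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every tree has two sibling leaves of maximal depth. Moving the two smallest weights to these leaves does not increase the cost. At depth $d$, they contribute $2(a_1+a_2)2^{d-1}$.

(2) The lower bound follows from $\sum_i2^{-d_i(T)}=1$ and the Cauchy--Schwarz inequality. For the upper bound, apply Lemma \ref{lem:code} to $d_i=\lceil\log_2(S/\sqrt{a_i})\rceil$.

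(3) Every integer $d$ satisfies $2^d+2^{2k+1-d}\geq3\cdot2^k$, with equality for $d=k$ and $d=k+1$. Summing over the leaves of a tree gives $\sum_i2^{d_i}\geq3\cdot2^kn-2\cdot4^k$. Equality holds for a tree with all leaves at depth $k$ or $k+1$.
\end{proof}

Thus a Brunnian element of a free product of $n=2^k+b$ arbitrary groups has at least $4^k+3b\,2^k\geq n^2$ syllables, and this is attained whenever the groups are non-trivial.

\subsection{Common multiples of powers}

Let $F$ be the free group on $x_1,\dots,x_n$. For $w\in F$, let $\ell_i(w)$ be the number of letters $x_i^{\pm1}$ in the reduced word. Following \cite{BRM}, a \emph{common multiple} of a finite set of elements is a non-trivial element of the intersection of their normal closures.

\begin{theorem}\label{thm:powers}
Let $g_1,\dots,g_n\geq1$ be integers and let $w$ be a common multiple of $x_1^{g_1},\dots,x_n^{g_n}$. There is a binary tree $T$ with $\ell_i(w)\geq g_i2^{d_i(T)}$ for all $i$. The shortest common multiple has length $H(g_1,\dots,g_n)$.
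\end{theorem}

\begin{proof}
Let $R$ be the kernel of $F\to *_i\,\Z/g_i\Z$, and let $\Gamma$ be the corresponding cover of the rose. The $x_i$-edges of $\Gamma$ are partitioned into cycles of length $g_i$, which we say have \emph{type} $i$. By the normal form theorem, these are the only embedded cycles in $\Gamma$. The reduced word $w$ traces a loop in $\Gamma$. In each cycle $Z$, mark an edge which this loop traverses least often. The unmarked edges form a spanning tree.

The associated basis of $R$ has one element $b_Z$ for each cycle $Z$. It runs along the tree to $Z$, once around $Z$, and back. Thus $R=R_1*\cdots*R_n$, where $R_i$ is free on the $b_Z$ of type $i$. The loop $w$ traverses marked edges of type $i$ at most $\ell_i(w)/g_i$ times. Hence, in this decomposition, $m_i(w)\leq\ell_i(w)/g_i$.

For $f\in F$, the loop $fx_i^{g_i}f^{-1}$ runs along a path, once around a cycle $Z$ of type $i$, and back. It is therefore conjugate in $R$ to $b_Z$. So the normal closure of $x_i^{g_i}$ in $F$ lies in the normal closure of $R_i$ in $R$. This shows that $w$ is Brunnian in $R_1*\cdots*R_n$, and Corollary \ref{cor:tree} gives the tree $T$. The resulting lower bound $H(g_1,\dots,g_n)$ is attained by $[u]_T$ with $u_i=x_i^{g_i}$ and $T$ optimal.
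\end{proof}

\subsection{Loops in split link complements}

Allowing arbitrary factors gives a statement about arbitrary links.

\begin{corollary}
Let $n\geq2$, and let $L_1,\dots,L_n$ be links in the interiors of disjoint smooth balls $D_1,\dots,D_n\subset S^3$. Let $K$ be a loop in $S^3\setminus\bigcup_iL_i$ which is transverse to each $\partial D_i$. Suppose that $K$ is not null-homotopic, but becomes null-homotopic when any one $L_i$ is deleted. Then $K$ meets every $\partial D_i$, and
\[
\sum_{i=1}^n\varphi\big(\tfrac12|K\cap\partial D_i|\big)\leq1 .
\]
\end{corollary}

\begin{proof}
By van Kampen's theorem, the group of the complement is the free product of the groups $G_i=\pi_1(D_i\setminus L_i)$, and deleting $L_i$ kills $G_i$. So $K$ represents a conjugacy class of Brunnian elements. As $n\geq2$, the loop does not lie in a single ball. Its class therefore contains a product with one term from $G_i$ for each arc of $K\cap D_i$. Apply Theorem \ref{thm:kraft}.
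\end{proof}

\section{Picture hanging}\label{sec:pictures}

Regard $F$ as the free product of the groups $\langle x_i\rangle$. A \emph{rule} is a non-empty family $\HH$ of non-empty subsets of $\{1,\dots,n\}$ which is closed under taking supersets. It lists the sets of remaining nails on which the picture should hang. A word $w\in F$ \emph{solves} $\HH$ if $r_J(w)\neq1$ holds exactly for $J\in\HH$. Let $L(\HH)$ be the least length of a solution.

If $w$ solves $\HH$ and $J$ is a minimal member of $\HH$, then $r_J(w)$ is Brunnian and $m_j(r_J(w))\leq\ell_j(w)$. Theorem \ref{thm:kraft} therefore gives
\begin{equation}\label{eq:minterm}
\sum_{j\in J}\frac1{\ell_j(w)}\leq\sum_{j\in J}\varphi(\ell_j(w))\leq1\qquad\text{for every minimal }J\in\HH .
\end{equation}

\subsection{Disjoint sets of nails}

\begin{theorem}\label{thm:disjoint}
Let $S_1,\dots,S_r$ be a partition of $\{1,\dots,n\}$ into non-empty sets, and let $\HH$ consist of the sets which meet every $S_j$. Then $L(\HH)=H(|S_1|,\dots,|S_r|)$.
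\end{theorem}

\begin{proof}
Let $w$ be a solution, and choose $i_j\in S_j$ with $\ell_{i_j}(w)$ least. The set $\{i_1,\dots,i_r\}$ is minimal in $\HH$. By \eqref{eq:minterm} and Lemma \ref{lem:code}, some binary tree $T$ satisfies $2^{d_j(T)}\leq\ell_{i_j}(w)$ for all $j$. So $w$ has length at least $\sum_j|S_j|2^{d_j(T)}$.

Conversely, let $u_j$ be the product of the generators in $S_j$. Then $r_J(u_j)\neq1$ exactly when $J$ meets $S_j$. By Lemma \ref{lem:comm}, $[u]_T$ is a solution for every $T$, of length at most $\sum_j|S_j|2^{d_j(T)}$.
\end{proof}

\subsection{Read-once rules}

A \emph{read-once formula} is built from variables by conjunctions and disjunctions, with each variable used once. It defines the rule consisting of those sets of variables which make it true. Define $K(f)$ by setting $K=1$ on a variable and
\[
K(f_1\vee\dots\vee f_r)=\sum_jK(f_j),\qquad K(f_1\wedge\dots\wedge f_r)=\Big(\sum_j\sqrt{K(f_j)}\Big)^2 .
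\]

\begin{theorem}\label{thm:readonce}
Let $f$ be a read-once formula with at most $a$ conjunctions on any path from the root to a variable. Then $K(f)\leq L(f)\leq2^aK(f)$.
\end{theorem}

\begin{proof}
Let $w$ be a solution. Every variable lies in a minimal true set, so $\ell_i(w)\geq1$ for all $i$. For a subformula $p$, let $\lambda(p)$ be the sum of $\ell_i(w)$ over the variables of $p$. Let $h(p)$ be the maximum of $\sum_{j\in J}1/\ell_j(w)$ over the minimal true sets $J$ of $p$.

We claim that $\lambda(p)h(p)\geq K(p)$. This is clear for a variable. The function $\lambda$ is additive at both kinds of gate. At a disjunction, $h$ is the maximum of its values on the inputs, and the claim follows by summing. At a conjunction, $h$ is additive, and the claim follows from the Cauchy--Schwarz inequality. Since $h(f)\leq1$ by \eqref{eq:minterm}, the length $\lambda(f)$ of $w$ is at least $K(f)$.

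For the upper bound, let $w_1,\dots,w_r$ solve formulas in disjoint sets of variables. Their product solves the disjunction, by the normal form theorem. By Lemma \ref{lem:comm}, an iterated commutator solves the conjunction. By Lemma \ref{lem:H}(2), its length can be made at most $2(\sum_j\sqrt{|w_j|})^2$. Induction completes the proof.
\end{proof}

\section{Comparison with related problems}\label{sec:compare}

\subsection{Unweighted length in free groups}

Take $G_i=\Z$ and $a_i=1$ in Theorem \ref{thm:weighted}. Together with Lemma \ref{lem:H}(3), this recovers the value $4^k+3b\,2^k$ found by Gartside and Greenwood \cite{GG} for the least length of a Brunnian word on $n=2^k+b$ letters. This value lies between $n^2$ and $\frac98n^2$.

In the other direction, their theorem already implies that $\sigma=\sum_i1/\ell_i(w)\leq1$ for a Brunnian word $w\in F$. Indeed, substitute for each $x_i$ a shortest Brunnian word on $n_i$ new letters. This gives $\frac98\sum_i\ell_i(w)n_i^2\geq(\sum_in_i)^2$. Taking $n_i$ proportional to $1/\ell_i(w)$ yields $\sigma\leq\frac98$. Substituting copies of $w$ into itself produces Brunnian words for which the sum is at least $\sigma^r$, for every $r$. Hence $\sigma\leq1$.

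This unrounded inequality suffices for Theorem \ref{thm:readonce}, but it does not determine the exact optima. For example, it allows the letter counts $(2,4,14,14,14)$, which Theorem \ref{thm:kraft} excludes. The substitution argument also gives no information on syllable counts or on factors with torsion.

\subsection{Partially commuting generators}

The inequality depends on the product being free. Let $n\geq3$, and let $A$ be generated by $a_1,\dots,a_n$, subject to $a_ia_j=a_ja_i$ for $|i-j|\geq2$. Put $u=a_2\cdots a_{n-1}$ and $w=[ua_nu^{-1},a_1]$. Each generator occurs at most four times in $w$.

Deleting $a_1$ or $a_n$ kills $w$. Deleting $a_j$ with $1<j<n$ turns $ua_nu^{-1}$ into a word in $a_{j+1},\dots,a_n$, which commutes with $a_1$. So this also kills $w$. On the other hand, send $a_i$ to the elementary matrix $1+E_{i,i+1}\in GL_{n+1}(\Z)$. Then $ua_nu^{-1}$ maps to $1+\sum_{i=2}^nE_{i,n+1}$, which does not commute with $1+E_{1,2}$. Hence $w\neq1$, and Brunnian words of linear length exist in $A$.

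\subsection{Threshold rules}

Suppose the picture should fall exactly when at least $k$ of the $n$ nails are removed. Every set of $n-k+1$ nails is then minimal. Averaging \eqref{eq:minterm} over these sets and applying the Cauchy--Schwarz inequality gives the lower bound $n(n-k+1)$, which also follows by averaging the result of \cite{GG}. Solutions of polynomial length are constructed in \cite{DDM,Was}. The inequalities \eqref{eq:minterm} treat each minimal set separately, so they cannot give a bound above quadratic for these rules. The order of growth for $k$ near $n/2$ is not determined here.

\end{document}
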